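\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\ex{\ensuremath{\mathrm{ex}}}

\title{Counting hypergraphs of girth five without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph has girth at least five if it has no Berge cycle of length two, three or four. A theorem of Palmer, Tait, Timmons and Wagner states that at most $2^{c_rn^{3/2}}$ of the $r$-graphs on $n$ vertices have this property. We give a short, self-contained proof, valid for all $n$ and all $r\geq 2$, with $c_r=7\binom r2$. Earlier proofs rely on the Kleitman--Winston algorithm or on other forms of the container method. We use instead a single induction, whose step is the inequality of arithmetic and geometric means.
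\end{abstract}

\section{Introduction}

Given a graph $F$, a \emph{Berge-$F$} is a hypergraph obtained by enlarging the edges of $F$ to distinct hyperedges. An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if any two of its edges share at most one vertex. It has \emph{girth at least $5$} if it is linear and contains neither a Berge-$C_3$ nor a Berge-$C_4$. Let $f_r(n)$ be the number of $r$-graphs of girth at least $5$ on $[n]=\{1,\dots,n\}$.

Lazebnik and Verstra\"ete \cite{lv} showed that the largest $n$-vertex $3$-graph of girth at least $5$ has $(\frac16+o(1))n^{3/2}$ edges. Its subgraphs give $f_3(n)\geq 2^{(1/6+o(1))n^{3/2}}$. The upper bound $f_r(n)\leq 2^{c_rn^{3/2}}$ is Theorem 8 of Palmer, Tait, Timmons and Wagner \cite{pttw}. We prove it in the following explicit form.

\begin{theorem}\label{main}
For all integers $r\geq 2$ and $n\geq 1$,
\[
f_r(n)\leq 2^{7\binom r2 n^{3/2}}.
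\]
\end{theorem}

In \cite{pttw} the upper bound is deduced from an estimate for $r$-graphs with a prescribed number of edges. Spiro and Verstra\"ete \cite{sv} reported an error in the proof of that estimate, and in Section \ref{edges} we observe that the estimate itself is false for $r=3$. The bound on $f_r(n)$ is nevertheless correct. Balogh and Li \cite{bl} proved it, together with a version for larger girth, using graph containers.

The simplest earlier proof that we know has two steps. The first is a short reduction from hypergraphs to graphs, due to Spiro and Verstra\"ete \cite{sv}. The second, which contains the difficulty, is the theorem of Kleitman and Winston \cite{kw} that the number $g(n)$ of $C_4$-free graphs on $[n]$ is $2^{O(n^{3/2})}$. Our contribution is a new proof of the second step.

\begin{theorem}\label{graphs}
For every $n\geq1$ we have $g(n)\leq 2^{7n^{3/2}}$.
\end{theorem}

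Like Kleitman and Winston, we delete a vertex of minimum degree and count the ways to put it back. Their count, as presented in Samotij's survey \cite{samotij}, has three ingredients. An algorithm encodes independent sets by means of successive maximum-degree orderings. A supersaturation estimate shows that the square of the graph is dense on every large set. Finally, small degrees are treated separately, and three parameters are tuned for the large degrees.

We need none of these. The possible neighborhoods of the deleted vertex are matchings in a linear hypergraph, and Lemma \ref{matchings} bounds the number of such matchings directly, by summing over the first edge. The same calculation covers every degree and every $n$. The price is a larger constant: the $7$ in Theorem \ref{graphs} can be replaced by $1.082$ for large $n$ \cite{kw}, and Yang \cite{yang} recently used hypergraph containers to reach the optimal $\frac12+o(1)$.

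To our knowledge Lemma \ref{matchings} is new. Its averaging over the vertices of an edge was suggested by Radhakrishnan's proof of Br\'egman's theorem \cite{rad}. Yang \cite{yang} also bounds a number of matchings by induction, but his inequality is a different one, concerns graphs, and is applied after containers have been constructed.

The paper \cite{pttw} also contains Tur\'an-type results. We concentrate on its counting theorem because its upper bounds for Berge-$K_{s,t}$ now take only a few lines, thanks to an observation of Gerbner and Palmer \cite{gp}.

Section \ref{notation} fixes notation and gives the reduction to graphs. Theorems \ref{main} and \ref{graphs} are proved in Section \ref{counting}, without using any outside result. Section \ref{turan}, which is independent of the rest, records the short derivation of the bounds for Berge-$K_{s,t}$.

\section{Notation and preliminaries}\label{notation}

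We write $d(x)$ for the number of edges containing a vertex $x$, and $\delta(G)$ for the minimum degree of $G$. The \emph{shadow} $\partial H$ of a hypergraph $H$ is the graph in which two vertices are adjacent when some edge of $H$ contains both. For a hypergraph $L$, let $M_j(L)$ be the number of ordered $j$-tuples of pairwise disjoint edges of $L$, with $M_0(L)=1$.

The following lemma is a crude form of the reduction in \cite{sv}. It uses the observation of Balogh and Li \cite{bl} that the shadow determines the hypergraph.

\begin{lemma}\label{reduction}
For $r\geq2$ we have $f_r(n)\leq g(n)^{\binom r2}$.
\end{lemma}

\begin{proof}
Let $H$ be an $r$-graph on $[n]$ of girth at least $5$. For $1\leq i<j\leq r$, form a graph $G_{ij}$ by joining the $i$th and $j$th smallest vertices of each edge of $H$. Distinct edges of $G_{ij}$ come from distinct edges of $H$, so $G_{ij}$ is $C_4$-free. The union of these $\binom r2$ graphs is $\partial H$, so it suffices to recover $H$ from $\partial H$.

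Let $x,y$ be two vertices of an edge $A$ of $H$. Suppose that some $z\notin A$ is adjacent in $\partial H$ to both, and take edges $B\supseteq\{x,z\}$ and $C\supseteq\{y,z\}$. If $B=C$, then $H$ is not linear. If $B\neq C$, then $A,B,C$ form a Berge-$C_3$. Hence $A$ consists exactly of $x$, $y$ and their common neighbors in $\partial H$.
\end{proof}

\section{Counting $r$-graphs of girth $5$}\label{counting}

\subsection{Matchings in linear hypergraphs}

A vertex of large degree offers many choices for the first edge of a matching, but each of these choices rules out many other edges. An exponential weight balances the two effects.

\begin{lemma}\label{matchings}
Let $k\geq1$ and $0<\lambda\leq 1/k$. If $L$ is a linear $k$-graph with $N$ vertices and $m$ edges, then for every $j\geq0$,
\[
M_j(L)\leq e^{\lambda m}\left(\frac{N}{\lambda k^2}\right)^j.
\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. For an edge $A$, let $L_A$ be obtained from $L$ by deleting all edges that meet $A$ and keeping all vertices. By linearity, $L_A$ has $m-1-\sum_{x\in A}(d(x)-1)$ edges, where degrees are taken in $L$. Thus for $j\geq 1$,
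\[
M_j(L)=\sum_{A\in E(L)}M_{j-1}(L_A)
\leq e^{\lambda m}\left(\frac{N}{\lambda k^2}\right)^{j-1}
\sum_{A\in E(L)}\ \prod_{x\in A}e^{\lambda(1-d(x))}.
\]
By the AM--GM inequality $y_1\cdots y_k\leq\frac1k(y_1^k+\dots+y_k^k)$, the last sum is at most
\[
\frac1k\sum_{A\in E(L)}\ \sum_{x\in A}e^{\lambda k(1-d(x))}
\leq\frac1k\sum_{x\in V(L)}d(x)\,e^{1-\lambda k d(x)}
\leq\frac{N}{\lambda k^2}.
\]
Here we used first $\lambda k\leq1$, and then $ye^{1-y}\leq1$ with $y=\lambda kd(x)$.
\end{proof}

\subsection{Adding a vertex and the proof of Theorems \ref{main} and \ref{graphs}}

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $n\geq1$ and put $q=\sqrt{2n}$. A $C_4$-free graph on $[n+1]$ is determined by a vertex $v$ of minimum degree, the $C_4$-free graph $G$ left by deleting $v$, and the neighborhood $S$ of $v$. There are at most $(n+1)g(n)$ choices for $v$ and $G$, which we now fix. We have $|S|\leq\delta(G)+1$, and no two vertices of $S$ have a common neighbor in $G$. Let $a_k$ be the number of $k$-sets $S\subseteq V(G)$ with these two properties. We claim that
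\begin{equation}\label{ak}
a_k\leq e^{q}\left(\frac{q^k}{k!}\right)^3\qquad\text{for all }k\geq0.
\end{equation}

We may assume that $k\geq1$ and $a_k>0$, so that $\delta(G)\geq k-1$. For each $u\in V(G)$, fix a set $A_u$ consisting of $k-1$ neighbors of $u$ and one new vertex $u'$ used for no other set. Since $G$ is $C_4$-free, these sets form a linear $k$-graph $L$ with $n$ edges on $2n=q^2$ vertices. For every $S$ counted by $a_k$, the $k$ edges $A_u$ with $u\in S$ are pairwise disjoint. Hence $k!\,a_k\leq M_k(L)$, and also $k^2\leq q^2$. We can therefore apply Lemma \ref{matchings} with $\lambda=1/q$ to get
\[
a_k\leq\frac{e^{n/q}}{k!}\left(\frac{q^3}{k^2}\right)^k.
\]
As $n/q\leq q$ and $k^k\geq k!$, this proves (\ref{ak}).

Summing over $k$ gives
\[
\sum_{k\geq0}a_k\leq e^q\Biggl(\sum_{k\geq0}\frac{q^k}{k!}\Biggr)^3=e^{4q}.
\]
Since $n+1=1+q^2/2\leq e^q$, it follows that $g(n+1)\leq e^{5\sqrt{2n}}g(n)$. Finally $g(1)=1$, so
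\[
\ln g(n)\leq5\sqrt2\,\sum_{i=1}^{n-1}\sqrt i\leq\frac{10\sqrt2}{3}\,n^{3/2}\leq(7\ln2)\,n^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction} and Theorem \ref{graphs}, $f_r(n)\leq g(n)^{\binom r2}\leq 2^{7\binom r2n^{3/2}}$.
\end{proof}

\subsection{Prescribing the number of edges}\label{edges}

Let $f_r(n,m)$ be the number of $r$-graphs on $[n]$ with $m$ edges and girth at least $5$. Theorem 20 of \cite{pttw} asserts that, for large $n$,
\begin{equation}\label{claimed}
f_r(n,m)\leq\exp\left(n^{4/3}\log^3n\right)\left(\frac{n^3}{m^2}\right)^m.
\end{equation}
For $r=2$ a bound of this shape is due to F\"uredi \cite{furedi}, and for $r\geq3$ a corrected bound with a larger exponent is given in \cite{sv}. We do not reprove those refinements. The next proposition shows that Theorem \ref{main} cannot be strengthened to (\ref{claimed}). It uses the familiar device of replacing edges by matchings, as in Morris and Saxton \cite{ms}.

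\begin{proposition}
For $r=3$, inequality \textup{(\ref{claimed})} fails for infinitely many $n$ and suitable $m$.
\end{proposition}

\begin{proof}
Fix $k=300$ and let $N\to\infty$. By the result of \cite{lv} quoted in the introduction, there is a $3$-graph $J$ of girth at least $5$ with $N$ vertices and $(\frac16+o(1))N^{3/2}$ edges. Replace each vertex of $J$ by a class of $k$ vertices. Replace each edge by $k$ disjoint triples, each meeting all three corresponding classes; this can be done in $(k!)^2$ ways per edge. Every resulting $3$-graph $H$ has $n=kN$ vertices and $m=k|E(J)|$ edges.

A hypergraph has girth at least $5$ exactly when its vertex--edge incidence graph has no cycle of length at most $8$. The natural map from the incidence graph of $H$ to that of $J$ is bijective on each neighborhood. It therefore sends a cycle to a closed walk without backtracking, and such a walk contains a cycle of no greater length. So $H$ has girth at least $5$, and
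\[
f_3(n,m)\geq(k!)^{2m/k}\geq(k/e)^{2m}\geq(40k)^m.
\]
However, $n^3/m^2=(36+o(1))k$ and $n^{4/3}\log^3n=o(m)$, so the right side of (\ref{claimed}) is $(36k+o(1))^m$.
\end{proof}

\section{Upper bounds for Berge-$K_{s,t}$}\label{turan}

For completeness we derive Theorems 5 and 6 of \cite{pttw}. We claim no novelty here. The first step is from \cite{gp}, and the bound on cliques is due to Alon and Shikhelman \cite{as}.

Let $H$ be an $n$-vertex $r$-graph with no Berge-$K_{s,t}$. Go through its edges in turn, and from each select a pair not selected before, if there is one. The selected pairs form a $K_{s,t}$-free graph $G$, and an edge from which nothing was selected spans a clique of $G$. Writing $k_r(G)$ for the number of $r$-cliques of $G$, we get
\begin{equation}\label{greedy}
|E(H)|\leq k_2(G)+k_r(G).
\end{equation}

If $s=2$, the ends of an edge of $G$ have at most $t-1$ common neighbors, so the edge lies in at most $\binom{t-1}{r-2}=\frac{r-1}{t}\binom t{r-1}$ of the $r$-cliques. With $\ex(n,K_{2,t})$ denoting the usual Tur\'an number, (\ref{greedy}) gives
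\[
|E(H)|\leq\left(\frac{r-1}{t}\binom t{r-1}+1\right)\ex(n,K_{2,t}),
\]
which implies Theorem 5 of \cite{pttw}.

Next we show by induction on $r$ that, for $1\leq r\leq s\leq t$, every $n$-vertex $K_{s,t}$-free graph $G$ has $k_r(G)=O(n^{r-\binom r2/s})$. This is trivial for $r=1$. For $r\geq2$, counting stars gives $n\binom{\delta(G)}s\leq(t-1)\binom ns$, so some vertex has degree $O(n^{1-1/s})$. Its neighborhood is $K_{s-1,t}$-free, so by induction it lies in $O(n^\alpha)$ of the $r$-cliques, where
\[
\alpha=\frac{s-1}{s}\left(r-1-\frac{1}{s-1}\binom{r-1}2\right)=r-1-\frac1s\binom r2\geq0.
\]
Deleting this vertex and repeating gives $k_r(G)=O(n^{\alpha+1})$, as required. The exponent $r-\binom r2/s$ increases with $r$ for $r\leq s$. Hence for $3\leq r\leq s\leq t$, (\ref{greedy}) gives
\[
|E(H)|=O\left(n^{r-\frac{r(r-1)}{2s}}\right),
\]
which is Theorem 6 of \cite{pttw}.

\end{document}
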